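\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{goal}{Goal}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}

\subjclass[2020]{57R30, 53C24, 22D55}

\begin{document}

\title[Infinitesimal rigidity of Lie foliations]{An elementary proof of infinitesimal rigidity for Lie foliations suspended from Kazhdan groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geudens and Zeiser proved that suspending a homomorphism with dense image from a Kazhdan group to a compact Lie group produces an infinitesimally rigid Lie foliation. We give a short proof that starts from the definition of property (T) and invokes no cohomology vanishing theorem. We also recover the existence of such foliations for all compact semisimple Lie algebras without an ideal $\mathfrak{so}(3)$.
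\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A foliation $\F$ of a compact manifold is infinitesimally rigid when $H^1(\F,N\F)=0$. The terminology is explained by work of Heitsch \cite{Heitsch}, who identified this group with the space of first order deformations of $\F$ up to trivial ones. Among Riemannian foliations, the classical examples have compact leaves \cite{Hamilton}. Examples with dense leaves were found by Geudens and Zeiser \cite{GZ}, who suspended actions of groups with Kazhdan's property (T) on compact Lie groups.

Their proof has two substantial inputs. A theorem of El Kacimi Alaoui, quoted in \cite[\S5.2]{GZ}, converts $H^1(\F,N\F)$ into group cohomology with coefficients in smooth vector fields. A theorem of Lubotzky and Zimmer \cite[Thm.~4.1]{LZ} on ergodic isometric actions then shows that this cohomology is zero. The difficulty lies in the second input. Delorme's theorem \cite{Delorme} gives vanishing for Kazhdan groups with coefficients in a Hilbert space, whereas here a \emph{smooth} primitive is needed. The method of \cite{LZ}, developed further by Fisher \cite{Fisher1,Fisher2}, is spectral. One splits the coefficients into finite dimensional pieces using the Laplacian and the Peter--Weyl theorem, solves the problem on each piece with a uniform bound, and shows that the resulting series has a smooth sum.

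\begin{goal}
Deduce infinitesimal rigidity directly from the definition of property (T).
\end{goal}

In \S\ref{sec:two} we fix notation and prove the three standard facts that we use. In \S\ref{sec:three} we obtain the main theorem of Geudens and Zeiser \cite[Thm.~C]{GZ}, in the following form (see Thm.~\ref{thm:main}).

\medskip\noindent
\textbf{Theorem A.} \emph{Suppose that the fundamental group of a compact connected manifold $B$ has property (T). For every homomorphism $\varphi$ from $\pi_1(B)$ to a compact connected Lie group $G$ with Lie algebra $\g$, the suspension of $\varphi$ is an infinitesimally rigid Lie $\g$-foliation of a compact manifold. Its leaves are dense if $\varphi$ has dense image.}
\medskip

The idea is as follows. A closed foliated one-form has a smooth primitive $f$ on the covering space $\widetilde B\times G$, and we look for a primitive that is invariant under $\pi_1(B)$. We apply Kazhdan's inequality to $e^{itf}$ and differentiate at $t=0$. This shows that the orbit of $f$ stays at bounded $L^2$-distance from $f$. The same reasoning applies to each derivative of $f$ along $G$, so the orbit lies in a compact convex set of smooth primitives. The center of the orbit in this set is the invariant primitive.

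Both inputs of \cite{GZ} are thereby removed. The proof also does without Delorme's theorem, spectral decompositions, elliptic estimates and ergodicity. Since every primitive that occurs is smooth, there is no weak solution whose regularity has to be established.

The individual devices are classical. Twisting $L^2$ by the exponential of a cocycle goes back to the work of Schmidt \cite{Schmidt} and Zimmer \cite[\S9.1]{ZimmerBook} on measurable cocycles of Kazhdan groups; see also \cite[\S6.1]{Austin}. The boundedness it gives us is a special case of Delorme's theorem, whose proof also exponentiates a cocycle. Taking the center of a bounded orbit is the usual way to find a fixed point in a Hilbert space \cite[Lemma~2.2.7]{BHV}. Property (T) was combined with Sobolev inequalities by Zimmer \cite{ZimmerIHES} and by Fisher and Margulis \cite{FM}. Our contribution is the short route to Thm.~A obtained by running these arguments on the space of smooth primitives.

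In \S\ref{sec:four} we derive the existence statement \cite[Thm.~D]{GZ} (see Cor.~\ref{cor:existence}).

\medskip\noindent
\textbf{Theorem B.} \emph{Every compact semisimple Lie algebra without an ideal isomorphic to $\mathfrak{so}(3)$ is the model of an infinitesimally rigid Lie foliation with dense leaves on a compact manifold.}
\medskip

Here we do cite classical theorems on lattices. The arithmetic construction is that of \cite{GZ}, which follows de Cornulier \cite{Cornulier}. By taking a homogeneous space as the base $B$, we avoid the reduction to simple centerless groups, the verification of finite presentability and the passage to a $4$-manifold.

Our argument needs property (T) itself, so it does not replace \cite{LZ} for the groups with weaker properties treated there. We also do not address the question, raised in \cite{GZ}, of whether the foliations in Thm.~A are rigid.

\section{Background on suspensions and property (T)}\label{sec:two}

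Throughout, $B$ is a compact connected manifold with universal cover $\widetilde B$ and fundamental group $\Gamma$. We fix a homomorphism $\varphi:\Gamma\to G$ to a compact connected Lie group with Lie algebra $\g$, and a basis $X_1,\dots,X_q$ of left invariant vector fields on $G$. For a function $u$ on $G$, we write $\|u\|$ for its $L^2$-norm with respect to Haar measure.

\subsection{Suspension foliations}

For a foliation $\F$ of $M$, let $H^\bullet(\F)$ be the cohomology of the complex of smooth forms along the leaves. Taking coefficients in $N\F=TM/T\F$, equipped with the Bott connection $\nabla_Y\overline{Z}=\overline{[Y,Z]}$, gives $H^\bullet(\F,N\F)$. One calls $\F$ a Lie $\g$-foliation if $T\F$ is the kernel of a pointwise surjective form $\omega\in\Omega^1(M,\g)$ with $d\omega+\frac12[\omega,\omega]=0$.

\begin{defi}
Let $\Gamma$ act on $P:=\widetilde B\times G$ by $\gamma(b,g)=(\gamma b,\varphi(\gamma)g)$. The suspension of $\varphi$ is the quotient manifold $B_\varphi:=\Gamma\backslash P$, with the foliation $\F$ induced by the slices $\widetilde B\times\{g\}$.
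\end{defi}

\begin{lemma}\label{lem:suspension}
The manifold $B_\varphi$ is compact, $\F$ is a Lie $\g$-foliation, and $H^1(\F,N\F)\cong H^1(\F)^{q}$. If $\varphi(\Gamma)$ is dense, then so is every leaf.
\end{lemma}

\begin{proof}
Compactness holds because $B_\varphi$ is a bundle over $B$ with fiber $G$. The left Maurer--Cartan form of $G$, pulled back to $P$, is $\Gamma$-invariant and descends to the required form $\omega$. The $X_i$, viewed on $P$, are $\Gamma$-invariant and span a complement to the slices. Their flows permute the slices, so they induce a $\nabla$-flat frame of $N\F$. In this frame, the complex with coefficients in $N\F$ is a sum of $q$ copies of the scalar one. Finally, the preimage in $P$ of a leaf has the form $\widetilde B\times\varphi(\Gamma)g$, which is dense if $\varphi(\Gamma)$ is.
\end{proof}

\subsection{Kazhdan groups}

\begin{defi}
The discrete group $\Gamma$ has property (T) if there are a finite non-empty set $Q\subset\Gamma$ and $\epsilon>0$ such that every unitary representation $\rho$ containing a vector $\xi$ with $\max_{s\in Q}\|\rho(s)\xi-\xi\|<\epsilon\|\xi\|$ has a non-zero invariant vector. We then call $(Q,\epsilon)$ a Kazhdan pair.
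\end{defi}

\begin{lemma}\label{lem:kazhdan}
If $(Q,\epsilon)$ is a Kazhdan pair, then every vector $\xi$ in a unitary representation $\rho$ of $\Gamma$ satisfies
\[
\|\rho(\gamma)\xi-\xi\|\le\frac2\epsilon\max_{s\in Q}\|\rho(s)\xi-\xi\|\qquad\text{for all }\gamma\in\Gamma.
\]
\end{lemma}

\begin{proof}
Neither side changes if we subtract an invariant vector from $\xi$. So we may assume that $\xi$ lies in the orthogonal complement of the invariant vectors. The definition, applied to this subrepresentation, shows that the right hand side is at least $2\|\xi\|$. The left hand side is at most $2\|\xi\|$.
\end{proof}

\subsection{Compact sets of smooth functions}

Let $\mathcal D$ be the set of differential operators $X_{i_1}\cdots X_{i_k}$ with $k\ge0$. The following is a weak form of the Sobolev lemma.

\begin{lemma}\label{lem:compact}
Let $E\subset C^\infty(G)$ satisfy $\sup_{u\in E}\|Du\|<\infty$ for each $D\in\mathcal D$. Then $E$ has compact closure in the $C^\infty$-topology.
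\end{lemma}

\begin{proof}
Let $\chi$ be a smooth function with compact support in a chart $(0,1)^q$, and let $\beta$ be a multi-index. The fundamental theorem of calculus gives
\[
\sup|\partial^\beta(\chi u)|\le\int_{(0,1)^q}|\partial_1\cdots\partial_q\partial^\beta(\chi u)|\,dx.
\]
Express the $\partial_j$ in the frame $X_1,\dots,X_q$ and use Cauchy--Schwarz. This bounds the integral by a constant times a finite sum of norms $\|Du\|$. By a partition of unity, $E$ is therefore bounded in every $C^k$-norm. The Arzel\`a--Ascoli theorem and a diagonal argument finish the proof.
\end{proof}

\section{Infinitesimal rigidity of suspension foliations}\label{sec:three}

For a function $F$ on $P$, put $\gamma F:=F\circ\gamma^{-1}$. We identify functions on $G$ with functions on $P$ that are constant on the slices. On these, $\Gamma$ acts by left translations and hence preserves $\|\cdot\|$. The operators $D\in\mathcal D$ act on $C^\infty(P)$ in the second variable. They preserve $C^\infty(G)$ and commute with $\Gamma$.

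\subsection{Differentiating Kazhdan's inequality}

We first show that the inequality of Lemma~\ref{lem:kazhdan} persists for certain functions on $P$ that do not lie in $L^2(G)$.

\begin{lemma}\label{lem:key}
Let $(Q,\epsilon)$ be a Kazhdan pair for $\Gamma$. Suppose that $F:P\to\mathbb R$ satisfies $\gamma F-F\in C^\infty(G)$ for all $\gamma\in\Gamma$. Then
\[
\|\gamma F-F\|\le\frac2\epsilon\max_{s\in Q}\|sF-F\|\qquad\text{for all }\gamma\in\Gamma.
\]
\end{lemma}

\begin{proof}
The real functions $c_\gamma:=\gamma F-F$ satisfy $c_{\gamma\eta}=c_\gamma+\gamma c_\eta$. Hence, for each $t>0$, the formula
\[
\rho_t(\gamma)\xi:=e^{itc_\gamma}\cdot\gamma\xi
\]
defines a unitary representation of $\Gamma$ on $L^2(G,\mathbb C)$. For the constant function $\xi=1$, Lemma~\ref{lem:kazhdan} reads
\[
\|e^{itc_\gamma}-1\|\le\frac2\epsilon\max_{s\in Q}\|e^{itc_s}-1\|.
\]
Fix $\gamma$, divide by $t$ and let $t\to0$. The claim follows because $Q$ is finite and $(e^{itc}-1)/t\to ic$ uniformly on $G$ for each $c\in C^\infty(G)$.
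\end{proof}

\subsection{The main result}

\begin{thm}\label{thm:main}
If $\Gamma$ has property (T), then the Lie $\g$-foliation $\F$ of the compact manifold $B_\varphi$ satisfies $H^1(\F,N\F)=0$. Its leaves are dense if $\varphi(\Gamma)$ is dense in $G$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:suspension}, it is enough to show that every closed real valued foliated one-form $\alpha$ is exact. The lift of $\alpha$ to $P$ is a smooth family $(\alpha_g)_{g\in G}$ of closed one-forms on $\widetilde B$. Consider its set of primitives
\[
A:=\{h\in C^\infty(P):\ d\big(h(\cdot,g)\big)=\alpha_g\ \text{ for all }g\in G\}.
\]
The lift is $\Gamma$-invariant, so $\Gamma$ preserves $A$. A fixed point in $A$ descends to a smooth primitive of $\alpha$ on $B_\varphi$. We find one in three steps.

\medskip\noindent
\underline{Step 1:} The set $A$ is an affine space over $C^\infty(G)$.

\smallskip
Fix $b_0\in\widetilde B$. As $\widetilde B$ is simply connected, $f(b,g):=\int_{b_0}^b\alpha_g$ does not depend on the path of integration. It is smooth in $(b,g)$, since locally we can use a fixed path followed by a straight segment in a chart. So $f\in A$. Two primitives differ by a function that is constant on the slices, and thus
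\[
A=f+C^\infty(G).
\]
We give $A$ the $C^\infty$-topology of $C^\infty(G)$. Then $\Gamma$ acts on $A$ by affine homeomorphisms, which preserve the continuous distance function $\|h-h'\|$.

\medskip\noindent
\underline{Step 2:} The closed convex hull $K\subset A$ of the orbit $\Gamma f$ is compact.

\smallskip
For $D\in\mathcal D$ we have $\gamma(Df)-Df=D(\gamma f-f)\in C^\infty(G)$. So Lemma~\ref{lem:key} applies to $F=Df$ and gives
\begin{equation}\label{eq:bound}
\|D(h-f)\|\le\frac2\epsilon\max_{s\in Q}\|D(sf-f)\|
\end{equation}
for all $h\in\Gamma f$. By the triangle inequality, \eqref{eq:bound} also holds for all $h$ in the convex hull of $\Gamma f$. Lemma~\ref{lem:compact} now shows that $K$ is compact.

\medskip\noindent
\underline{Step 3:} The group $\Gamma$ fixes a point of $K$.

\smallskip
The set $K$ is $\Gamma$-invariant, and so is the function
\[
r:K\to\mathbb R,\qquad r(h):=\sup_{\gamma\in\Gamma}\|h-\gamma f\|.
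\]
It is finite by \eqref{eq:bound} and continuous because $|r(h)-r(h')|\le\|h-h'\|$. Hence it attains a minimum $m$. If $h$ and $h'$ are both minimizers, the parallelogram law gives
\[
\Big\|\frac{h+h'}2-\gamma f\Big\|^2
=\frac{\|h-\gamma f\|^2+\|h'-\gamma f\|^2}{2}-\frac{\|h-h'\|^2}4
\le m^2-\frac{\|h-h'\|^2}4
\]
for all $\gamma$. Since $(h+h')/2\in K$, the supremum of the left hand side over $\gamma$ is at least $m^2$. This forces $h=h'$. The minimizer is thus unique, and therefore fixed by $\Gamma$.
\end{proof}

\begin{remark}
The invariant primitive lies in $K$, so it satisfies \eqref{eq:bound} as well. Correcting $f$ therefore costs no derivatives along $G$, and the same constant $2/\epsilon$ works in every order.
\end{remark}

\section{Existence of examples}\label{sec:four}

\subsection{Arithmetic lattices}

We use the following classical results, none of which was needed for Thm.~\ref{thm:main}.

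\begin{enumerate}
\item[(a)] A compact semisimple Lie algebra $\g$ has a basis with rational structure constants. Consequently, there is a connected semisimple algebraic group $\mathbf G\subset SL_n$ defined over $\mathbb Q$ such that $\mathbf G(\mathbb R)$ is compact and connected with Lie algebra $\g$, and $\mathbf G(\mathbb C)$ is connected and simply connected. One takes the simply connected cover of the adjoint group of this rational form; see \cite[Ch.~2 and 3]{PR}.

\item[(b)] Let $\mathbf G\subset SL_n$ be connected and semisimple over a number field $k$ with ring of integers $\mathcal O$. Then $\mathbf G(\mathcal O)$ embeds diagonally as a lattice in the product of the groups $\mathbf G(k_v)$ over the archimedean places $v$. This lattice is cocompact if one of the factors is compact. See \cite{BHC} and \cite[\S5.5]{Morris}.

\item[(c)] A lattice in a connected complex semisimple algebraic group is Zariski dense \cite{Borel}. It has property (T) if all simple factors of the group have rank at least $2$ \cite[\S1.6 and \S1.7]{BHV}.

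\item[(d)] A compact subgroup of $GL(n,\mathbb R)$ is the common zero set of a family of real polynomials in the matrix entries \cite[Ch.~3, \S4]{OV}.
\end{enumerate}

\subsection{The construction}

\begin{cor}\label{cor:existence}
If $\g$ is compact and semisimple and has no ideal isomorphic to $\mathfrak{so}(3)$, then some compact manifold carries an infinitesimally rigid Lie $\g$-foliation with dense leaves.
\end{cor}

\begin{proof}
Take $\mathbf G$ as in (a), and set
\[
G:=\mathbf G(\mathbb R),\qquad H:=\mathbf G(\mathbb C),\qquad \Gamma:=\mathbf G\big(\mathbb Z[\sqrt[3]2]\big)\subset G.
\]
The field $\mathbb Q(\sqrt[3]2)$ has one real place and one complex place. Let $\sigma$ be an embedding into $\mathbb C$ representing the latter. By (b), $(\mathrm{Id},\sigma)(\Gamma)$ is a cocompact lattice in $G\times H$. Because $G$ is compact, $\sigma(\Gamma)$ is a cocompact lattice in $H$. Hence
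\[
B:=\sigma(\Gamma)\backslash H
\]
is a compact connected manifold, and $\pi_1(B)\cong\Gamma$ since $H$ is simply connected. The simple ideals of $\g\otimes\mathbb C$ are the complexifications of those of $\g$, so by assumption they have rank at least $2$. By (c), $\Gamma$ has property (T).

To see that $\Gamma$ is dense in $G$, let $p$ be a real polynomial vanishing on $\Gamma$. Extend $\sigma$ to a field automorphism of $\mathbb C$, and let $p^\sigma$ be obtained by applying it to the coefficients of $p$. Then
\[
p^\sigma(\sigma(x))=\sigma(p(x))
\]
for every complex matrix $x$. So $p^\sigma$ vanishes on $\sigma(\Gamma)$, and hence on $H$ by (c). As $\mathbf G$ is defined over $\mathbb Q$, we have $\sigma(H)=H$, and the same identity shows that $p$ vanishes on $H\supset G$. Applying (d) to the compact group $\overline\Gamma$, we conclude that $\overline\Gamma=G$.

The result now follows from Thm.~\ref{thm:main}, applied to $\pi_1(B)\cong\Gamma\hookrightarrow G$.
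\end{proof}

\end{document}
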